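\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hol}{\mathfrak{hol}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Segre coordinates and algebraizability]{Segre coordinates and the algebraizability problem for real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a real-analytic Levi-nondegenerate hypersurface to be algebraizable: it has to be algebraic in certain explicit coordinates built from its Segre varieties. We show that the vanishing of the jet transcendence degree implies that all syzygies are algebraic, and that it is equivalent to algebraizability when the symmetry algebra has trivial center. The equivalence fails for a one-dimensional center, which settles a problem of Gregorovi\v{c} and Kossovskiy. Both criteria extend to finitely nondegenerate minimal CR-manifolds of any codimension.
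\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A germ of a real-analytic submanifold of $\C^N$ is {\em algebraizable} if it becomes real-algebraic in suitable holomorphic coordinates. Forstneri\v{c} \cite{Fo04} showed that algebraizable CR-manifolds are exceptional in the sense of Baire category. Deciding whether a given manifold is algebraizable is harder, and the search for a criterion is recorded, for instance, in \cite[Open problem 3.38]{MP06} and \cite{GK24}.

Several necessary conditions are known. Huang, Ji and Yau \cite{HJY01} showed that the {\em syzygies} of an algebraizable Levi-nondegenerate hypersurface, that is, the functional relations among its Cartan--Chern--Moser invariants, are algebraic; see \cite{HJ02,Ji02} for further work with these invariants. Gaussier and Merker \cite{GM04} found obstructions for tubes and rigid hypersurfaces with the smallest possible symmetry algebra. Zaitsev \cite[Appendix A]{Za08} found obstructions in the jets of the Segre varieties through a point. The work closest to ours is that of Gregorovi\v{c} and Kossovskiy \cite{GK24}. The Segre varieties of a Levi-nondegenerate hypersurface $M\subset\C^{n+1}$ are the solutions of its {\em associated system}
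\begin{equation}\label{system}
w_{z_kz_l}=\Phi_{kl}(z,w,w_z),\qquad k,l=1,\dots,n,
\end{equation}
and the {\em jet transcendence degree} of $M$ is the transcendence degree of $\Phi$ in the variables $w_z$. It vanishes if $M$ is algebraizable. The main theorem of \cite{GK24} produces rigid hypersurfaces in $\C^2$ with algebraic syzygies and positive jet transcendence degree. This disproves the Huang--Ji--Yau Conjecture that algebraic syzygies suffice, and leads the authors to the following question.

\smallskip
\noindent{\bf Problem} (\cite{GK24}). Do algebraic syzygies and vanishing jet transcendence degree together imply algebraizability?
\smallskip

In this paper we characterize the algebraizable Levi-nondegenerate hypersurfaces in all dimensions, and we answer this question. Choose coordinates $(z,w)\in\C^n\times\C$ in which the Segre variety of $0\in M$ is $\{w=0\}$. Let $e_1=(1,0,\dots,0)$ and fix a small $\alpha\neq0$. Let $w=W(z;p,q)$ be the Segre variety satisfying $W=q$ and $W_z=p$ at $z=\alpha e_1$. The equations
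\begin{equation}\label{polar}
w=W(z;\tilde we_1,0),\qquad \tilde z=\frac{W_p}{W_q}(z;\tilde we_1,0)
\end{equation}
define holomorphic coordinates $(\tilde z,\tilde w)$ near $0$, which we call {\em polar coordinates}. The level sets of $\tilde w$ form a pencil of Segre varieties through the pole $(\alpha e_1,0)$. These coordinates are obtained from a defining equation of $M$ by differentiation and the implicit function theorem alone. We write $\hol(M,0)$ for the Lie algebra of germs of infinitesimal automorphisms of $M$.

\begin{theorem}[Main Theorem]\label{main}
Let $M\subset\C^{n+1}$, $n\ge1$, be a real-analytic Levi-nondegenerate hypersurface through $0$.
\begin{enumerate}
\item[(a)] $M$ is algebraizable at $0$ if and only if it is algebraic in polar coordinates.
\item[(b)] The jet transcendence degree of $M$ vanishes if and only if, in polar coordinates, the system \eqref{system} is algebraic in all variables. In this case all syzygies of $M$ are algebraic.
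\item[(c)] If the center of $\hol(M,0)$ is trivial, then $M$ is algebraizable at $0$ if and only if its jet transcendence degree vanishes.
\item[(d)] For every $n$ and every signature of the Levi form, there is a nonalgebraizable $M$ with $\dim\hol(M,0)=1$, vanishing jet transcendence degree and algebraic syzygies.
\end{enumerate}
\end{theorem}

Thus the first hypothesis in the Problem follows from the second. The answer is positive for a trivial center, and in general negative as soon as the center has dimension one. There are compact counterexamples too. The strictly pseudoconvex hypersurface
\begin{equation}\label{compact}
|z|^2+e^{|z|^2}|w|^2=1
\end{equation}
in $\C^{n+1}$ satisfies both hypotheses everywhere and is nowhere algebraizable.

The two criteria hold in any codimension. In this generality the associated system is defined in Section 2, and polar coordinates are replaced by the {\em Segre coordinates} of Section 3.

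\begin{theorem}\label{general}
Let $M\subset\C^N$ be a connected real-analytic generic submanifold which is finitely nondegenerate and minimal at every point. Let $w=Q(z,\bar z,\bar w)$ be its complex defining equation in Segre coordinates at $0\in M$.
\begin{enumerate}
\item[(a)] $M$ is algebraizable at some point if and only if it is algebraizable at every point, and this holds if and only if $Q$ is algebraic.
\item[(b)] The jet transcendence degree of $M$ vanishes if and only if the associated system is algebraic in Segre coordinates.
\item[(c)] If the jet transcendence degree vanishes, then $Q$ and its derivatives generate an extension of $\C(z,\bar z,\bar w)$ whose transcendence degree is at most the dimension of the center of $\hol(M,0)$.
\end{enumerate}
\end{theorem}

For rigid hypersurfaces the criterion takes the following form.

\begin{theorem}\label{rigid}
Let $M=\{\Re w=H(z,\bar z)\}\subset\C^{n+1}$ be real-analytic and Levi-nondegenerate, normalized by $H(z,0)\equiv0$.
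\begin{enumerate}
\item[(a)] Suppose that the first derivatives of $H$ are algebraic. Then the jet transcendence degree vanishes. Moreover, $M$ is algebraizable if and only if one of the functions
\[H,\qquad e^{cH},\qquad \wp(H)\]
is algebraic, for some $c\in\C\setminus\{0\}$ or some Weierstrass function $\wp$.
\item[(b)] Suppose that $n=1$, that $H_{z\bar z}$ is algebraic, and that $H$ is not of the form $\pm|F(z)|^2$ with $F$ holomorphic. Then the jet transcendence degree vanishes if and only if the first derivatives of $H$ are algebraic.
\end{enumerate}
\end{theorem}

The hypersurfaces $\Re w=\pm|F(z)|^2$ are spherical. So Theorem \ref{rigid} decides algebraizability for the whole class considered in the main theorem of \cite{GK24}, namely $n=1$ and $H_{z\bar z}$ algebraic and nonzero, without the assumptions made there on $H_{zz}$.

We carry algebraicity along chains of Segre varieties, a method developed for CR-maps by Webster \cite{We77}, Baouendi, Ebenfelt and Rothschild \cite{BER96,BER99b} and Zaitsev \cite{Za99}. Here it is applied to coordinate systems, with no algebraic manifold given in advance. Algebraic local groups of automorphisms were brought into this subject in \cite{GM04}, and the three cases of Theorem \ref{rigid}(a) parallel the classification of one-dimensional Nash groups \cite{MS92}.

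Finite nondegeneracy cannot be dropped from Theorem \ref{general}(a). The finite type hypersurface $\Im w=|z^2+\sin w|^2$ is sent to the sphere by $(z,w)\mapsto(z^2+\sin w,w)$, so it is algebraizable at its points near $0$ with $z\ne0$. In algebraizing coordinates at $0$ this map would be algebraic by \cite{We77}. That is impossible, because its critical values form the curve $z=\sin w$. We do not give a criterion at such degenerate points.

\section{Preliminaries}

\subsection{Algebraic functions}
A holomorphic function of $y\in\C^\nu$ is {\em algebraic} if it is algebraic over $\C(y)$. Algebraicity is preserved by differentiation, composition, the implicit function theorem and analytic continuation. The components of an algebraic map generate a field whose transcendence degree is the generic rank of the map. The next lemma is a variant of the classical theorem on separate algebraicity \cite{BM48}.

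\begin{lemma}\label{families}
Let $\Lambda$ be a connected complex manifold, and let $f_1,\dots,f_r$ be holomorphic near $\Lambda\times\{0\}\subset\Lambda\times\C^\nu$. Suppose that the germs $f_j(\lambda,\cdot)$ are algebraically dependent over $\C$ for all $\lambda$ in a nonempty open set. Then they are so for every $\lambda\in\Lambda$. Moreover, $P(f_1,\dots,f_r)\equiv0$ for a nonzero polynomial $P$ with coefficients in the $\C$-algebra $\mathcal R$ generated by the functions $\partial_y^\beta f_j(\lambda,0)$.
\end{lemma}

\begin{proof}
A relation of degree at most $D$ is a nonzero solution of a homogeneous linear system with finitely many unknowns and entries in $\mathcal R$. It exists at $\lambda$ exactly when all maximal minors vanish at $\lambda$. By Baire's theorem, for some $D$ these minors vanish on an open set, hence identically. The system then has a nonzero solution at every $\lambda$, and also one in the integral domain $\mathcal R$.
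\end{proof}

We call $f(\lambda,y)$ {\em algebraic in $y$} if it is algebraic for each fixed $\lambda$. By Lemma \ref{families}, applied to $y_1,\dots,y_\nu,f$, this is equivalent to a nontrivial polynomial relation between $y$ and $f$ with coefficients holomorphic in $\lambda$, which is the definition used in \cite{GK24}. In particular, the property passes to all partial derivatives of $f$. It also propagates through connected domains, as one sees by including the center of the expansion among the parameters.

\begin{corollary}\label{separate}
Let $f(\lambda,y)$ be algebraic in $y$. If $\sigma$ is an algebraic map and all functions $(\partial^\beta_yf)(\lambda,\sigma(\lambda))$ are algebraic, then $f$ is algebraic.
\end{corollary}

\begin{proof}
The relation which Lemma \ref{families} gives between $y$ and $f(\lambda,\sigma(\lambda)+y)$ has algebraic coefficients.
\end{proof}

Let $\Sigma$ be an algebraic submanifold. A holomorphic function is {\em algebraic along $\Sigma$} if all its partial derivatives of order $\ge0$ restrict to algebraic functions on $\Sigma$. Such functions are closed under arithmetic operations and differentiation. By the chain rule, if a biholomorphism $G$ and a function $f$ are algebraic along $\Sigma$, then $G^{-1}$ and $f\circ G^{-1}$ are algebraic along the algebraic submanifold $G(\Sigma)$.

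\subsection{The Segre family and the associated system}
We refer to \cite{BER99a} for the basic notions. In Sections 2--4, $M=\{\rho(Z,\bar Z)=0\}$ is as in Theorem \ref{general}, with CR-dimension $n$ and codimension $d=N-n$. Its complexification is
\[\M=\{(Z,\zeta)\in X\times Y:\ \rho(Z,\zeta)=0\},\]
where $X$ and $Y$ are small neighborhoods of $0\in\C^N$. It has dimension $N+n$, and it is algebraic exactly when $M$ is. We call $Z$ and $\zeta$ {\em incident} if $(Z,\zeta)\in\M$. The two projections of $\M$ are submersions, and we put
\[V=\ker d\pi_X,\qquad E=\ker d\pi_Y.\]
The leaves of $E$ project onto the Segre varieties in $X$. The involution $\kappa(Z,\zeta)=(\bar\zeta,\bar Z)$ exchanges $V$ and $E$.

Let $(z,w)\in\C^n\times\C^d$ be a chart on $X$ such that $dz$ is nondegenerate on $E$. Every chart has this property after a linear change, which we make without mention. Let $D_1,\dots,D_n$ be the commuting frame of $E$ with $D_iz_l=\delta_{il}$. Finite nondegeneracy means that one can select $n$ of the functions $D^\beta w_i$, $|\beta|\ge1$, say $p=(p_1,\dots,p_n)$, so that $(z,w,p)$ are coordinates on $\M$. We allow constants to be added to $p$, and call $(z,w,p)$ {\em jet coordinates over $X$}. In them $V$ is spanned by the $\partial/\partial p_i$, while $E$ is described by the {\em associated system}
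\[\Phi(z,w,p)=(D_iw,\ D_ip)_{i=1}^n.\]
Jet coordinates over $Y$ are defined by exchanging the roles of $V$ and $E$.

We say that the {\em jet transcendence degree vanishes} if $\Phi$ is algebraic in $p$. For a Levi-nondegenerate hypersurface we can take $p=w_z$, and we recover \eqref{system} and the condition of \cite{GK24}. Its invariance, proved there, extends as follows.

\begin{lemma}\label{invariance}
If $\Phi$ is algebraic in $p$ for one system of jet coordinates near one point of $\M$, then the same holds at all points and for all jet coordinates, over $X$ or over $Y$. This is the case if $M$ is algebraizable.
\end{lemma}

\begin{proof}
The functions algebraic in $p$ include all functions of $(z,w)$, and they are closed under arithmetic operations and under the $D_i$. For another system $(\tilde z,\tilde w,\tilde p)$ over $X$ we have $\tilde D=(D\tilde z)^{-1}D$. Hence $\tilde p$ and $\tilde\Phi$ are algebraic in $p$, and so $\tilde\Phi$ is algebraic in $\tilde p$. We pass to other points by connectedness, and to $Y$ by means of $\kappa$. Finally, $\Phi$ is algebraic if $M$ is.
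\end{proof}

\subsection{Infinitesimal automorphisms}
A {\em symmetry} is a holomorphic vector field $\xi$ on $\M$ with $[\xi,V]\subset V$ and $[\xi,E]\subset E$. Equivalently, it is the sum of a field on $X$ and a field on $Y$, tangent to $\M$. Let $\g$ be the Lie algebra of germs of symmetries at the origin. Its real form fixed by $\kappa$ is $\hol(M,0)$, so $\g=\hol(M,0)\otimes\C$.

For a symmetry $\xi$, the functions $\xi z$ and $\xi w$ do not depend on $p$. Since $[\xi,D_i]$ lies in the span of the $D_l$, we also have the prolongation formula
\begin{equation}\label{prolong}
\xi(D_if)=D_i(\xi f)-\sum_lD_i(\xi z_l)\,D_lf.
\end{equation}
Thus $\xi p$ is a linear combination of derivatives of $\xi z$ and $\xi w$, whose coefficients are polynomials in $\Phi$ and its derivatives.

The following fact is an infinitesimal counterpart of the jet parametrization in \cite{BER99b}. We prove it in Appendix \ref{app}.

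\begin{proposition}\label{formal}
There is a connected neighborhood $U$ of the origin in $\M$ such that every formal symmetry at a point of $U$ is the Taylor series of a symmetry defined on all of $U$.
\end{proposition}

\section{The Segre coordinates of a CR-manifold}

\subsection{Construction of the coordinates}
Let $c=(z,w,p)$ be jet coordinates over $X$ vanishing at the origin, and let $a\in\C^n$ be small. The slice $\{z=a\}$ is transversal to $E$. For a function $f$ on $\M$, let $f^a$ be the function which agrees with $f$ on the slice and is constant on the leaves of $E$. Near the slice, Taylor's formula on the leaves gives
\begin{equation}\label{taylor}
f^a=\sum_\beta\frac{(a-z)^\beta}{\beta!}\,D^\beta f.
\end{equation}
At a point of the slice, only finitely many terms contribute to any given derivative of $f^a$.

The functions $(z^*,w^*)=(p^a,w^a)$ form a chart on $Y$, which labels a Segre variety by its Cauchy data at $z=a$. The slice is a union of leaves of $V$, so $dz^*$ is nondegenerate on $V$. We complete the chart to jet coordinates $(z^*,w^*,p^*)$ over $Y$, called the {\em reflection of $c$ at $a$}. Jet coordinates over $Y$ are reflected in the same way.

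Fix $c^0=c$, and let $c^{j+1}$ be the reflection of $c^j=(z^j,w^j,p^j)$ at $t_j\in\C^n$. We select the derivatives and constants in $p^j$ once, for $t_0=t_1=\dots=0$, so that $c^j$ then vanishes at the origin. For small parameters, $c^j$ is defined on a fixed neighborhood of the origin and is holomorphic in $t_0,\dots,t_{j-1}$. Given a small $b\in\C^d$, define points $x_j$ and $m_{j+1}$ by
\begin{equation}\label{chain}
(z^j,w^j)(x_j)=(t_j,b),\qquad c^j(m_{j+1})=(t_j,b,t_{j+1}).
\end{equation}
Here $x_j\in X$ for even $j$ and $x_j\in Y$ for odd $j$. By the definition of the reflection, $m_{j+1}\in\M$ lies over both $x_j$ and $x_{j+1}$. So $(x_0,\dots,x_k)$ is a {\em Segre chain}: consecutive points are incident. Conversely, \eqref{chain} recovers $b,t_0,\dots,t_k$ successively from the chain. These parameters are therefore coordinates on the manifold of small chains of length $k$.

Let $k$ be even. Fix the {\em pole} $x_0$, that is, fix $(t_0,b)$, and put
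\[\Gamma(t)=x_k\in X,\qquad t=(t_1,\dots,t_k).\]

\begin{definition}
Suppose that $\Gamma(t^*)=x$ and that $\Gamma$ is a submersion at $t^*$. Let $L\cong\C^N$ be an affine subspace through $t^*$ transversal to the fiber of $\Gamma$. The chart $u=(\Gamma|_L)^{-1}$ is a system of {\em Segre coordinates} at $x$.
\end{definition}

Segre coordinates at $0$ exist. Indeed, by the minimality criterion of \cite{BER96} (see also \cite[Chapter 10]{BER99a}), for large $k$ the end point map on chains issuing from $0$ has generic rank $N$. Hence there are arbitrarily small chains issuing from $0$ at which the map $(x_0,\dots,x_k)\mapsto(x_0,x_k)$ is a submersion. The reversed chain ends at $0$, and the corresponding $\Gamma$ is a submersion at it.

Polar coordinates are a special case. In the setting of \eqref{polar} take $k=2$, $c^0=(z,w,w_z)$ and $x_0=(\alpha e_1,0)$. Then $c^1=(p,q,-W_p/W_q)$. So $\Gamma(t_1,t_2)$ is the point of the Segre variety $w=W(z;t_1,0)$ at which $W_p/W_q=-t_2$. For $L=\{t_1\in\C e_1\}$ we obtain \eqref{polar}, up to the sign of $\tilde z$. To check transversality, note that
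\[W(z;0,0)=0,\qquad W=q+p\cdot(z-\alpha e_1)+O(|z-\alpha e_1|^2).\]
At the origin we thus have $W_{p_1}=-\alpha+O(\alpha^2)\neq0$, $\partial\tilde w/\partial z=0$ and $\partial\tilde z/\partial z=I+O(\alpha)$, as required.

We now fix the size of the chains. Let $\Delta$ be a polydisc such that, for small parameters, each $(c^j)^{-1}$ maps $\Delta$ onto a neighborhood of the origin contained in $U$. We keep $(b,t_0,\dots,t_k)$ in a polydisc on which this holds and all $c^j(m_i)$ lie in $\Delta$. Chains beginning and ending in $Y$ are treated by the conjugate construction. Consider the pairs $(\gamma,\gamma')$ of chains of length $k$, ending in $X$ and $Y$ respectively, whose end points are incident. They form a manifold, since the end point maps are submersions. Let $\Lambda_0$ be its component containing the pair of constant chains at the origin. For Segre coordinates at $0$ we use only chains $\gamma$ with $(\gamma,\bar\gamma)\in\Lambda_0$. This is also the meaning of ``small $\alpha$'' in \eqref{polar}. The restriction does not involve the domain of any algebraizing map.

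\subsection{Segre coordinates of algebraizable manifolds}
An {\em algebraic model} at $m=(x,y)\in\M$ is a pair of charts, $\varphi$ on $X$ near $x$ and $\psi$ on $Y$ near $y$, in which $\M$ is algebraic. We do not require $\psi$ to be conjugate to $\varphi$.

\begin{proposition}\label{model}
Let $(\varphi,\psi)$ be an algebraic model at $m$. On chains with a fixed pole which are close to the constant chain $(x,y,x,\dots,x)$, the map $\varphi\circ\Gamma$ is algebraic.
\end{proposition}

\begin{proof}
We take all derivatives in the charts $\varphi,\psi$ and in the algebraic coordinates which they induce on $\M$. In these coordinates $\pi_X$, $\pi_Y$, $V$ and $E$ are algebraic. We show by induction that $x_j$, and every derivative of $(z^j,w^j)$ at $x_j$, is an algebraic function of $t$. For $j=0$ they are constant.

Assume the statement for $j$. The functions $p^j$ arise from $(z^j,w^j)$ by arithmetic operations and by applying an algebraic frame of $E$ or $V$. Hence $c^j$ and its derivatives, at a variable point of the fiber over $x_j(t)$, are algebraic functions of $t$ and of that point. Solving $p^j=t_{j+1}$ on the fiber, we find that $m_{j+1}$ is algebraic in $t$. The same is then true of $x_{j+1}$ and of the derivatives of $c^j$ at $m_{j+1}$. Since $m_{j+1}$ lies on the slice $z^j=t_j$, formula \eqref{taylor} gives the statement for $j+1$.
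\end{proof}

\begin{proposition}\label{criterion}
There is a neighborhood of the origin in $\M$ with the following property. If $\M$ has an algebraic model at one of its points, then $M$ is algebraic in every system of Segre coordinates at $0$.
\end{proposition}

\begin{proof}
Take the set of points $m$ whose pair of constant chains lies in $\Lambda_0$. Let $\Lambda$ consist of the tuples $\lambda=(\gamma,\gamma',A,A')$ of the following kind. The pair $(\gamma,\gamma')$ lies in $\Lambda_0$, and $A,A'\colon\C^N\to\C^{nk}$ are linear. The map $v\mapsto\Gamma(t^*+Av)$, formed with the pole and the parameter $t^*$ of $\gamma$, is invertible at $0$, and so is its counterpart for $(\gamma',A')$. The set $\Lambda$ is the complement of a proper analytic subset in the product of $\Lambda_0$ and a vector space. So it is connected, and dense in that product.

Let $u_\lambda$ and $u'_\lambda$ be the two inverse maps. Their components are $2N$ germs of functions on $\M$ at the pair of end points, and they depend holomorphically on $\lambda$. Let $(\varphi,\psi)$ be an algebraic model at $m$. If $\gamma$ and $\gamma'$ are close to the constant chains at $m$, Proposition \ref{model} and its analogue over $Y$ show that $u_\lambda$ is algebraic in $\varphi$ and $u'_\lambda$ is algebraic in $\psi$. Hence any $N+n+1$ of the $2N$ germs are algebraically dependent. By Lemma \ref{families} this holds for every $\lambda\in\Lambda$, so every $(u_\lambda,u'_\lambda)$ is an algebraic model. Taking $\gamma'=\bar\gamma$ and $A'=\bar A$ gives the assertion.
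\end{proof}

\section{Manifolds with vanishing jet transcendence degree}

Throughout this section the jet transcendence degree of $M$ vanishes, and $u=(\Gamma|_L)^{-1}$ is a system of Segre coordinates at $0$.

\subsection{Algebraicity of the associated system}

\begin{proposition}\label{algsystem}
In jet coordinates extending $u$, the associated system and all elements of $\g$ are algebraic.
\end{proposition}

\begin{proof}
Let $T$ be the polydisc of parameters $t=(t_1,\dots,t_k)$. We regard $V$, $E$ and $\g$ as living on $\M\times T$, tangent to the first factor. Let $\mathfrak s$ consist of $\g$ and the constant vector fields of the factor $T$. Every $\xi\in\mathfrak s$ preserves $V$ and $E$, and $\xi t$ is constant. Each $(c^j,t)$ is a coordinate system on $\M\times T$. In it, $\xi z^j$ and $\xi w^j$ are independent of $p^j$, and \eqref{prolong} holds. Let $\Phi^j$ be the associated system of $c^j$, viewed as a function of $(c^j,t)$, and put
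\[S_j=\{z^j=t_j,\ w^j=b\}.\]
We first prove the following statement for $j=0,\dots,k$.

\smallskip
$(*_j)$ {\em In the coordinates $(c^j,t)$, the function $\Phi^j$ and the coefficients of all $\xi\in\mathfrak s$ are algebraic along $S_j$.}
\smallskip

{\em Step 1.} For $(*_j)$ it suffices that $\Phi^j$, $\xi z^j$ and $\xi w^j$ be algebraic along one submanifold $S_j\cap\{p^j=\sigma(t)\}$ with $\sigma$ algebraic. Indeed, $\Phi^j$ is algebraic in $p^j$ by Lemma \ref{invariance}, and so is each of its derivatives. Corollary \ref{separate}, applied on $S_j$ with $\lambda=t$ and $y=p^j$, shows that each derivative is algebraic on $S_j$. The functions $\xi z^j$ and $\xi w^j$ are algebraic along $S_j$ because they do not depend on $p^j$. Then so is $\xi p^j$, by \eqref{prolong}.

For $j=0$ the functions in question are independent of $t$. Taking $\sigma=0$ proves $(*_0)$.

{\em Step 2.} Assume $(*_j)$ with $j<k$, and work near $\Sigma=S_j\cap\{p^j=t_{j+1}\}$, the graph of $m_{j+1}(t)$. By \eqref{taylor} with $a=t_j$, the functions $z^{j+1}$ and $w^{j+1}$ are algebraic along $\Sigma$. The frame used to define $p^{j+1}$ and $\Phi^{j+1}$ is obtained from $\partial/\partial p^j$ by inverting the matrix $\partial z^{j+1}/\partial p^j$. Hence $c^{j+1}$, $\Phi^{j+1}$ and all $\xi c^{j+1}$, as functions of $(c^j,t)$, are algebraic along $\Sigma$.

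In particular, the transition map to $(c^{j+1},t)$ is algebraic along $\Sigma$. It sends $\Sigma$ onto a submanifold $S_{j+1}\cap\{p^{j+1}=\sigma(t)\}$ with $\sigma$ algebraic. In the new coordinates, $\Phi^{j+1}$ and $\xi c^{j+1}$ are algebraic along this submanifold. Step 1 gives $(*_{j+1})$.

{\em Step 3.} Now restrict $t$ to $L$. The charts $u$ and $(z^k,w^k)$ on $X$ are related by
\[(z^k,w^k)=G(u,t),\qquad G(t,t)=(t_k,b).\]
The derivatives $\partial_t^\beta G$ are obtained by applying constant fields of $L$ to $(z^k,w^k)$. By $(*_k)$ they are algebraic on the diagonal $u=t$. The fields $\partial_{u_i}+\partial_{t_i}$, in affine coordinates of $L$, are tangent to the diagonal. It follows that all mixed derivatives of $G$ are algebraic there as well. Inverting $(u,t)\mapsto(G(u,t),t)$, we see that $u$, as a function of $(c^k,t)$, is algebraic along $S=S_k\cap(\M\times L)$.

Let $(u,\tilde p)$ be jet coordinates with associated system $\tilde\Phi$, and let $\xi\in\g$. The functions $\tilde p$, $\tilde\Phi$, $\xi u$ and $\xi\tilde p$ arise from $u$ by arithmetic operations and by applying $\xi$ and the frame of $E$ attached to $c^k$. By $(*_k)$, their restrictions to $S$ are algebraic. Near the point over $t^*$ and the origin, $S$ projects biholomorphically onto an open subset of $\M$, so $(u,\tilde p)$ is an algebraic coordinate system on $S$. Therefore $\tilde\Phi$, $\xi u$ and $\xi\tilde p$ are algebraic functions of $(u,\tilde p)$.
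\end{proof}

\subsection{The role of the center}
Let $y$ be jet coordinates extending $u$, and let $y^*=\overline{y\circ\kappa}$ be the conjugate jet coordinates over $Y$. By Proposition \ref{algsystem}, the distributions $V,E$ and the elements of $\g$ are algebraic in both systems. It remains to compare the two systems. Write $y^*=F(y)$ on a small ball $B\subset U$. We use the standard device of differential algebra that a derivation applied to a solution of a differential equation solves the linearized equation.

\begin{proposition}\label{center}
Let $K$ be the field generated over $\C(y)$ by the components of $F$ and all their derivatives. The transcendence degree of $K$ over $\C(y)$ is at most the dimension of the center of $\g$.
\end{proposition}

\begin{proof}
The fact that $F$ matches the two descriptions of $V$, $E$ and $\g$ is expressed by equations
\begin{equation}\label{match}
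\langle\theta(F),F'\eta\rangle=0,\qquad F'\xi=\xi^*(F).
\end{equation}
Here $\eta(y)$ runs through an algebraic frame of $V$ or of $E$, and $\theta(y^*)$ through an algebraic frame of the annihilator of the same distribution. The fields $\xi(y)$ and $\xi^*(y^*)$ are the two expressions of an element of $\g$. These equations and all their derivatives are polynomial in the derivatives of $F$, in algebraic functions of $y$, and in algebraic functions of $F$.

Let $h_1,\dots,h_r$ be functions of the form $\partial^\beta F_l$ which are algebraically independent over $\C(y)$. Since the characteristic is zero, the field of meromorphic functions on $B$ has derivations $\delta_1,\dots,\delta_r$ which vanish on $\C(y)$ and satisfy $\delta_ih_i=1$ and $\delta_ih_j=0$ for $j\neq i$. They kill algebraic functions of $y$. For an algebraic function $g$ they satisfy
\[\delta_i\bigl(g(F)\bigr)=g'(F)\,\delta_iF.\]
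To see this, apply $\delta_i$ to $P(F,g(F))=0$, where $P$ is the minimal polynomial of $g$. The derivative of $P$ in its last argument does not vanish identically on $(F,g(F))$, because $F$ is open.

Choose $y_0\in B$ at which the countably many meromorphic functions $\delta_i(\partial^\beta F_l)$ are all holomorphic. Form the formal series
\[v_i=\sum_\beta\delta_i(\partial^\beta F)(y_0)\,\frac{(y-y_0)^\beta}{\beta!}.\]
Apply $\delta_i$ to all derivatives of \eqref{match} and evaluate at $y_0$. The resulting identities say exactly that $F+\varepsilon v_i$ is a formal solution of \eqref{match} modulo $\varepsilon^2$. Put $\xi_i=(F')^{-1}v_i$, so that
\[F+\varepsilon v_i=F\circ(\mathrm{id}+\varepsilon\xi_i)\pmod{\varepsilon^2}.\]
Then $\mathrm{id}+\varepsilon\xi_i$ preserves $V$, $E$ and each element of $\g$ modulo $\varepsilon^2$. In other words, $\xi_i$ is a formal symmetry commuting with $\g$. By Proposition \ref{formal} it belongs to $\g$, hence to the center. The coefficients corresponding to $h_1,\dots,h_r$ show that the $v_i$ are linearly independent, and so are the $\xi_i$.
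\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(a) By Proposition \ref{criterion}, $M$ is algebraizable at $0$ if and only if $Q$ is algebraic. The same proposition, applied at an arbitrary base point, shows that the set of algebraizable points is closed in $M$. It is open by definition, and $M$ is connected.

(b) This follows from Proposition \ref{algsystem} and Lemma \ref{invariance}.

(c) Write $u=(z,w)$, and let $\zeta$ be the conjugate chart on $Y$. Then $(z,\zeta)$ are coordinates on $\M$, and $w=Q(z,\zeta)$. The field $K$ contains $z,w,\zeta$ and is stable under $\partial/\partial y$. Hence it is stable under the coordinate vector fields of $(z,\zeta)$, and it contains all derivatives of $Q$. Its subfields $\C(y)$ and $\C(z,\zeta)$ both have transcendence degree $N+n$ over $\C$. Proposition \ref{center} now gives the bound.
\end{proof}

\section{Rigid hypersurfaces}

We use the following theorem of Weierstrass; see \cite{Ko14,MS92}. If $f$ is a nonconstant holomorphic germ at $0\in\C$, and $f(s+s')$, $f(s)$, $f(s')$ are algebraically dependent, then $f$ is an algebraic function of $s$, of some $e^{cs}$, or of some $\wp(s)$.

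\begin{proof}[Proof of Theorem \ref{rigid}]
With $\zeta=(\chi,\tau)$, the complexification is
\[w+\tau=2H(z,\chi),\qquad H(z,0)=H(0,\chi)=0.\]
The right-hand side of \eqref{system} does not depend on $w$, and it is determined by
\begin{equation}\label{rigidphi}
\Phi\bigl(z,2H_z(z,\chi)\bigr)=2H_{zz}(z,\chi).
\end{equation}

(a) By \eqref{rigidphi}, $\Phi$ is algebraic, so the jet transcendence degree vanishes.

Suppose that $M$ is algebraic in a chart $\varphi$ with $\varphi(0)=0$. Take $c^0=(z,w,2H_z)$, the pole $0$, and $k=2$. Then
\[z^1=2H_z(0,\chi),\qquad w^1=-\tau,\qquad p^1=-H_\chi(z,\chi)\,H_{z\chi}(0,\chi)^{-1}.\]
So $(t_1,t_2)=(z^1,p^1)$ is an invertible algebraic function of $(z,\chi)$, and in these variables $\Gamma=(z,2H(z,\chi))$. By Proposition \ref{model}, $\varphi\circ\Gamma$ is algebraic. Since $z\circ\Gamma$ is algebraic too and $\Gamma$ has generic rank $n+1$, the functions $z_i$ are algebraic in $\varphi$. We may therefore take $\varphi=(z,\Psi(z,w))$, with $\Psi_w(0)\ne0$.

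Below, $R,R_1,\dots,R_4$ denote holomorphic algebraic germs. With $s=-\tau$, the algebraicity of $M$ reads
\[\Psi\bigl(z,2H(z,\chi)+s\bigr)=R\bigl(z,\chi,\bar\Psi(\chi,-s)\bigr).\]
Put $f(s)=\Psi(0,s)$. Setting $z=0$ and solving, we get $\bar\Psi(\chi,-s)=R_1(\chi,f(s))$. Hence $\Psi(z,2H+s)=R_2(z,\chi,f(s))$. Setting $\chi=0$ here and solving, we get $f(s)=R_3(z,\Psi(z,s))$. Consequently
\begin{equation}\label{addition}
f\bigl(2H(z,\chi)+s\bigr)=R_4\bigl(z,\chi,f(s)\bigr).
\end{equation}
For $s=0$ this shows that $f(2H)$ is algebraic. Restrict \eqref{addition} to a complex line through the origin on which $2H$ is a nonconstant function $h(r)$. Then $f(h(r)+s)$, $f(h(r))$ and $f(s)$ are algebraic functions of the two variables $r$ and $f(s)$, so they are algebraically dependent. As $h$ is open, the theorem of Weierstrass applies to $f$. Hence one of $2H$, $e^{2cH}$, $\wp(2H)$ is algebraic. The factor $2$ is absorbed by rescaling $c$ or the period lattice.

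Conversely, suppose that one of the three functions is algebraic. Then $f(H)$ is algebraic, where $f(s)$ is respectively $s$, $e^{cs}-1$ or $\wp(s)/\wp'(s)$. In each case $f$ is invertible at $0$, and $f(s+s')=A(f(s),f(s'))$ with $A$ algebraic. The equation of $\M$ becomes
\[f(w/2)=A\bigl(f(H(z,\chi)),f(-\tau/2)\bigr).\]
So the charts $(z,f(w/2))$ and $(\chi,f(-\tau/2))$ form an algebraic model, and $M$ is algebraizable by Proposition \ref{criterion}.

(b) One implication is contained in (a). For the other, let $\Phi(z,p)$ be algebraic in $p$. Differentiating \eqref{rigidphi} in $\chi$ gives
\[\Phi_p(z,2H_z)=P,\qquad P:=H_{zz\chi}/H_{z\chi},\]
and $P$ is algebraic. If $P_\chi\equiv0$, then $\log|H_{z\bar z}|$ is harmonic, and so $H=\pm|F(z)|^2$, which is excluded. Thus, for generic fixed $z$, both $P(z,\cdot)$ and $\Phi_p(z,\cdot)$ are nonconstant algebraic functions. It follows that $H_z$ is algebraic in $\chi$. We have $H_z(z,0)=0$, and the other Taylor coefficients of $H_z$ in $\chi$ are algebraic because $H_{z\chi}$ is. By Corollary \ref{separate}, $H_z$ is algebraic. Since $H$ is real, so is $H_\chi$.
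\end{proof}

\begin{corollary}\label{residue}
In the setting of Theorem \ref{rigid}(a), let $g(r)$ be the restriction of $H(z,\chi)$ to a complex line through the origin. Suppose that $dg$ is a rational form which has, on the Riemann sphere, a nonzero residue at some point and a multiple pole at some point. Then $M$ is not algebraizable.
\end{corollary}

\begin{proof}
Otherwise one of $g$, $e^{cg}$, $\wp(g)$ is algebraic. Pull $dg$ back to a suitable compact Riemann surface finite over the sphere. In the first case it becomes the differential of a meromorphic function, which has no residues. In the second it is a multiple of a logarithmic differential, which has only simple poles. In the third it is the pullback of a holomorphic form on an elliptic curve, which has no poles. But nonzero residues and multiple poles both survive pullback.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
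A Levi-nondegenerate hypersurface is finitely nondegenerate and minimal, and polar coordinates are Segre coordinates. So (a) and the first assertion of (b) are cases of Theorem \ref{general}.

For the syzygies we use the fact on which the obstruction of \cite{HJY01} rests. In the natural coordinates of the structure bundle, consisting of $(z,w,w_z)$ and fiber variables, the coefficients of Chern's connection are rational in these coordinates and in finitely many derivatives of $\Phi$; see \cite{Ch75,HJY01,HJ02}. The same then holds for its curvature and for all derived invariants. In polar coordinates $\Phi$ is algebraic, so all invariants are algebraic functions on the bundle. Functionally dependent algebraic functions are algebraically dependent, and the relations among the invariants do not depend on coordinates. This proves (b).

In (c), necessity is contained in Lemma \ref{invariance}. If the center is trivial and the jet transcendence degree vanishes, then $Q$ is algebraic by Theorem \ref{general}(c).

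For (d), choose signs $\varepsilon_l=\pm1$ and put
\[H_0=\sum_{l=1}^n\Bigl(\varepsilon_l|z_l|^2+|z_l|^{10}+|z_l|^{14}+|z_l|^{16}(z_l+\bar z_l)+|z_l|^{18}|z_1\cdots z_{l-1}|^2\Bigr).\]
By \cite[Corollary 1.6]{GM04}, for every real-analytic real function $h(z,\bar z)$ the rigid hypersurface in $\C^{n+1}$ with graphing function $H_0+|z_1|^{2n+18}h$ has $\dim\hol(M,0)=1$. This applies to
\[\Re w=H_0+\log\bigl(1+|z_1|^{2n+18}\bigr).\]
The first derivatives of the right-hand side are rational. So the jet transcendence degree vanishes, and the syzygies are algebraic by (b). On the line $z=\chi=re_1$, the right-hand side is a nonconstant polynomial plus $\log(1+r^{2n+18})$. Its differential has nonzero residues and a multiple pole at infinity. By Corollary \ref{residue}, the hypersurface is not algebraizable.
\end{proof}

Finally, consider \eqref{compact}. Its left-hand side is $|z|^2+|w|^2$ plus a series of squared moduli of monomials with positive coefficients. So the hypersurface is smooth, compact, connected and strictly pseudoconvex. Near $(0,1)$, replacing $w$ by $e^w$ turns it into
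\[2\Re w=\log(1-|z|^2)-|z|^2.\]
Theorem \ref{rigid}(a) and Corollary \ref{residue}, with the same line, show that at this point the jet transcendence degree vanishes and the hypersurface is not algebraizable. Both properties extend to all points, by Lemma \ref{invariance} and Theorem \ref{general}(a).

\appendix

\section{Formal symmetries}\label{app}

\begin{proof}[Proof of Proposition \ref{formal}]
Fix jet coordinates over $X$ and over $Y$, with frames $D$ of $E$ and $D^*$ of $V$. We use one coordinate system on $\M$ to write vector fields as vector-valued functions. Let $\Theta(m,\tau)$ be the result of applying to $m$ a finite sequence of flows $\exp(\tau_i\cdot D)$ and $\exp(\tau_i\cdot D^*)$, with independent times $\tau_i\in\C^n$. By the minimality criterion, and after adding one flow along $V$, we can arrange that $\Theta(0,\cdot)$ has generic rank $N+n$. Append the same flows in reverse order, with new times. Retracing a path then gives arbitrarily small $\tau^*$ such that $\Theta(0,\tau^*)=0$ and $\Theta(0,\cdot)$ is a submersion at $\tau^*$.

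By \eqref{prolong}, there is an integer $\ell$ with the following property. The $r$-jet of a symmetry at one point of a leaf of $V$ or $E$ is a linear function of its $(r+\ell)$-jet at any other point of that leaf. The coefficients are holomorphic in the two points and do not depend on the symmetry. The same formulas hold for formal symmetries. Iterating them, we find an integer $\nu$ such that every formal symmetry $\xi$ at a point $m$ near the origin satisfies
\[\xi(\Theta(m,\tau))=A(m,\tau)\,j^\nu_m\xi,\qquad \xi'(\Theta(m,\tau))=B(m,\tau)\,j^\nu_m\xi\]
as formal series in $\tau$. Here $A$ and $B$ are holomorphic on a polydisc independent of $\xi$. Take $\tau^*$ in this polydisc. By the implicit function theorem there is a connected neighborhood $U$ of the origin such that, for each $m\in U$, the map $\Theta(m,\cdot)$ has a holomorphic right inverse $\sigma$ on $U$ with values near $\tau^*$.

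Fix $m\in U$ and $\xi$, and denote the two right-hand sides by $a(\tau)$ and $b(\tau)$. They satisfy $da=b\,d\Theta$. The pair $(a,b)$ also satisfies, at the point $\Theta(m,\tau)$, the linear first-order equations which define symmetries. These identities hold formally at $\tau=0$, hence on the whole polydisc. Thus $\tilde\xi=a\circ\sigma$ has Jacobian matrix $b\circ\sigma$, and it is a symmetry on $U$.

Suppose that $\tilde\xi=0$. Near $\sigma(U)$, the function $a$ is locally constant on the fibers of $\Theta(m,\cdot)$. So it vanishes on an open set, and therefore identically. As $\Theta(m,\cdot)$ has generic rank $N+n$, this forces $\xi=0$. Hence $\xi\mapsto\tilde\xi$ is an injective linear map from formal symmetries at $m$ to symmetries on $U$. It factors through $\nu$-jets, so the first space is finite-dimensional. Taking Taylor series at $m$ is an injective linear map in the opposite direction, and it is therefore bijective.
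\end{proof}

\begin{thebibliography}{BER99b}

\bibitem[BER96]{BER96} M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, {\it Algebraicity of holomorphic mappings between real algebraic sets in $\C^n$}, Acta Math. 177 (1996), 225--273.

\bibitem[BER99a]{BER99a} M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, Real Submanifolds in Complex Space and Their Mappings, Princeton Math. Ser. 47, Princeton University Press, 1999.

\bibitem[BER99b]{BER99b} M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, {\it Rational dependence of smooth and analytic CR mappings on their jets}, Math. Ann. 315 (1999), 205--249.

\bibitem[BM48]{BM48} S. Bochner, W. T. Martin, Several Complex Variables, Princeton University Press, 1948.

\bibitem[Ch75]{Ch75} S. S. Chern, {\it On the projective structure of a real hypersurface in $\C^{n+1}$}, Math. Scand. 36 (1975), 74--82.

\bibitem[Fo04]{Fo04} F. Forstneri\v{c}, {\it Most real analytic Cauchy--Riemann manifolds are nonalgebraizable}, Manuscripta Math. 115 (2004), 489--494.

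\bibitem[GM04]{GM04} H. Gaussier, J. Merker, {\it Nonalgebraizable real analytic tubes in $\C^n$}, Math. Z. 247 (2004), 337--383; arXiv:math/0404250.

\bibitem[GK24]{GK24} J. Gregorovi\v{c}, I. Kossovskiy, {\it The jet transcendence degree of a real hypersurface and Huang-Ji-Yau Conjecture}, arXiv:2401.01555.

\bibitem[HJ02]{HJ02} X. Huang, S. Ji, {\it Cartan--Chern--Moser theory on algebraic hypersurfaces and an application to the study of automorphism groups of algebraic domains}, Ann. Inst. Fourier 52 (2002), 1793--1831.

\bibitem[HJY01]{HJY01} X. Huang, S. Ji, S. S. T. Yau, {\it An example of a real analytic strongly pseudoconvex hypersurface which is not holomorphically equivalent to any algebraic hypersurface}, Ark. Mat. 39 (2001), 75--93.

\bibitem[Ji02]{Ji02} S. Ji, {\it Algebraicity of real analytic hypersurfaces with maximal rank}, Amer. J. Math. 124 (2002).

\bibitem[Ko14]{Ko14} P. Koebe, {\it On those analytic functions of one argument which possess an algebraic addition theorem}, Schwarz Festschrift (1914); English translation, arXiv:1212.6119.

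\bibitem[MS92]{MS92} J. J. Madden, C. M. Stanton, {\it One-dimensional Nash groups}, Pacific J. Math. 154 (1992), 331--344.

\bibitem[MP06]{MP06} J. Merker, E. Porten, {\it Holomorphic extension of CR functions, envelopes of holomorphy, and removable singularities}, Int. Math. Res. Surv. (2006); arXiv:math/0701531.

\bibitem[We77]{We77} S. M. Webster, {\it On the mapping problem for algebraic real hypersurfaces}, Invent. Math. 43 (1977), 53--68.

\bibitem[Za99]{Za99} D. Zaitsev, {\it Algebraicity of local holomorphisms between real-algebraic submanifolds of complex spaces}, Acta Math. 183 (1999), 273--305.

\bibitem[Za08]{Za08} D. Zaitsev, {\it Obstructions to embeddability into hyperquadrics and explicit examples}, Math. Ann. 342 (2008), 695--726.

\end{thebibliography}
\end{document}
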